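\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\bm\alpha}
\newcommand{\be}{\bm\beta}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\Mh}{\widehat{\mathcal M}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\RSFH}{\mathit{RSFH}}
\newcommand{\RSFC}{\mathit{RSFC}}
\newcommand{\HFR}{\widehat{\mathit{HFR}}}
\DeclareMathOperator{\Sym}{Sym}

\title{Real Heegaard Floer homology from bigons and rectangles}
\author{Claude}
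\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Binns, Guth and Xiao that real sutured Floer homology, and hence the hat version of real Heegaard Floer homology, is computable from a nice real diagram. We express the real differential by one formula in terms of the bigons and rectangles of the ordinary Sarkar--Wang complex. The formula comes from a Borsuk--Ulam argument and requires no classification of real domains.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{real $3$-manifold} is a $3$-manifold with an orientation-preserving involution whose fixed set has codimension two. Branched double covers are the basic examples. Motivated by real Seiberg--Witten theory, Guth and Manolescu \cite{GM25} attached Heegaard Floer groups to these manifolds by counting invariant holomorphic strips. Binns, Guth and Xiao \cite{BGX26} extended the hat version $\HFR$ to an invariant $\RSFH$ of real sutured manifolds. They then proved a real counterpart of the theorem of Sarkar and Wang \cite{SW10}:

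\begin{theorem}[Binns--Guth--Xiao]\label{thm:main}
Every balanced real sutured manifold $(Y,\gamma,\tau)$ has an admissible nice real Heegaard diagram, and $\RSFH(Y,\gamma,\tau)$ is combinatorially computable from any such diagram. The same holds for $\HFR(Y,\tau,w)$, for every pointed closed real $3$-manifold.
\end{theorem}

For closed manifolds with connected fixed set, Lipshitz and Ozsv\'ath \cite{LO26} independently obtained an algorithm by developing real bordered Floer homology.

The proof in \cite{BGX26} passes to a cylindrical reformulation and sorts the domains of real index one into twelve types, among them octagons, annuli and punctured tori. It determines how each type can be tiled and immersed, and then counts holomorphic representatives by several different methods. Our purpose is to prove Theorem~\ref{thm:main} without any of these steps. We begin with a shorter construction of the diagrams, which also avoids handleslides.

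\begin{theorem}\label{thm:nice}
Every balanced real sutured Heegaard diagram is real isotopic to one that is nice and admissible.
\end{theorem}

To describe the differential, we break the symmetry. Choose one region from each pair of regions exchanged by $\tau$, and list the chosen regions as $U_1,\dots,U_N$. Call a domain $E$ \emph{heavy} if the differences of multiplicities $n_{U_i}(E)-n_{\tau U_i}(E)$ are not all zero and the first nonzero one is positive. Unless $E$ is invariant, exactly one of $E$ and $\tau E$ is heavy. An \emph{excursion} of length $k\ge1$ between real generators $\x$ and $\y$ is a sequence
\[
\x=\z_0\xrightarrow{\ P_1\ }\z_1\xrightarrow{\ P_2\ }\cdots\xrightarrow{\ P_k\ }\z_k=\y
\]
of empty embedded bigons and rectangles between ordinary generators, such that $P_1+\dots+P_k$ is invariant and $P_1+\dots+P_i$ is heavy for $0<i<k$. Let $c(\x)$ be the number of points of $\x$ fixed by $\tau$.

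\begin{theorem}\label{thm:formula}
Let $\cH$ be an admissible nice real diagram. There is a regular symmetric complex structure for which the coefficient of $\y$ in $\partial\x\in\RSFC(\cH)$ is the number, modulo $2$, of excursions from $\x$ to $\y$ of length
\[
k=2+\tfrac12\bigl(c(\x)-c(\y)\bigr).
\]
\end{theorem}

The strategy is as follows. A nice diagram has nonnegative curvature wherever a holomorphic strip can go, so all ordinary moduli spaces are smooth. The real strips are the fixed points of an involution on these spaces. In real index one the involution preserves no boundary face, and the parity of the number of fixed points can then be read off from the corners. The corners are sequences of bigons and rectangles. This rule differs from that of \cite{BGX26}, which lists the contributing domains; we neither use nor reprove their list.

Several of the ingredients have earlier sources. Theorem~\ref{thm:formula} is a chain-level relative of the localization theorems of Seidel--Smith \cite{SS10} and Hendricks \cite{Hen25}, although its proof does not use them. Equivariant transversality in nice diagrams appears in \cite[Section 5.2]{HLS16}. In the real case it was anticipated in \cite{Hen25} and applied to Hendricks's spectral sequence in \cite[Section 9]{LO26}. We need it in every index, and obtain it from a curvature argument of the kind used by Oh \cite{Oh97}. The degree argument is that of Borsuk's theorem and Tucker's lemma; compare \cite{Fan52}. The definition of a nice real diagram and the positivity of its real index are due to \cite{BGX26}. Apart from the definition and invariance of $\RSFH$, we assume no result of that paper.

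\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and states the standard results that we use. Section~\ref{sec:nice} proves Theorem~\ref{thm:nice}. Section~\ref{sec:diff} proves Theorem~\ref{thm:formula} and deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

This section recalls the real Floer complex and two facts about ordinary holomorphic strips. Coefficients are in $\Z/2$ throughout.

\subsection{Real diagrams and domains}

A \emph{balanced real sutured Heegaard diagram} $\cH=(\Sigma,\al,\be,\tau)$ consists of a compact oriented surface $\Sigma$, an orientation-reversing involution $\tau$ with fixed set $C$, disjoint simple closed curves $\alpha_1,\dots,\alpha_m$, and their images $\beta_i=\tau\alpha_i$. The two families are transverse, and every component of $\Sigma\setminus\al$ meets $\partial\Sigma$. We allow $\Sigma$ to be disconnected and $C$ to be empty. A \emph{real isotopy} moves $\al$ by an isotopy and keeps $\be=\tau\al$.

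A \emph{region} is a component of $\Sigma\setminus(\al\cup\be)$. It is a \emph{boundary region} if it meets $\partial\Sigma$, and an \emph{interior region} otherwise. A \emph{generator} is a point of $\T_\alpha\cap\T_\beta$ in $M=\Sym^m(\Sigma)$. It is \emph{real} if it is fixed by the involution $R$ of $M$ induced by $\tau$. A \emph{domain} from $\x$ to $\y$ is an integral combination of interior regions whose boundary joins $\x$ to $\y$ in the usual way. It is \emph{positive} if it is nonzero and has no negative multiplicity. The diagram is \emph{admissible} if every nonzero periodic domain has multiplicities of both signs. For a domain $D$ from $\x$ to $\y$, the rule $n_p(\tau D)=n_{\tau p}(D)$ defines a domain $\tau D$ from $R\x$ to $R\y$.

At a point $p\in\al\cap C$, two opposite quadrants meet $C$ and the other two are exchanged by $\tau$. Put $\sigma(p)=+1$ if the former are the quadrants that could be the terminal corner of a bigon, and $\sigma(p)=-1$ otherwise. Put $\sigma(\x)=\sum_{p\in\x\cap C}\sigma(p)$.

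\begin{definition}[\cite{BGX26}]\label{def:nice}
The diagram $\cH$ is \emph{nice} if
\begin{enumerate}
\item every interior region is a bigon or a rectangle;
\item every interior region that meets $C$ is a rectangle;
\item $\sigma(p)=+1$ for all $p\in\al\cap C$.
\end{enumerate}
\end{definition}

\subsection{The real Floer complex}

Let $\mathfrak j$ be a complex structure on $\Sigma$ for which $\tau$ is antiholomorphic. Then $J=\Sym^m(\mathfrak j)$ is symmetric, meaning that $R$ is antiholomorphic. It is compatible with Perutz's K\"ahler form \cite{Per08}, which we average so that $R$ is antisymplectic. For a nonzero domain $D$ from $\x$ to $\y$, let $\Mh(D)$ be the space of $J$-holomorphic strips $u\colon\R\times[0,1]\to M$ from $\x$ to $\y$ with domain $D$, modulo translation. When $\x,\y$ are real and $D$ is invariant, let $\Mh_R(D)$ consist of the strips fixed by
\[
(\iota u)(s,t)=R\bigl(u(s,1-t)\bigr).
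\]
Write $L_u$ for the linearized Cauchy--Riemann operator and, when $\iota u=u$, write $L_u^R$ for its restriction to invariant sections. By \cite[Corollary 4.10]{Lip06} and \cite[Corollary 4.3]{GM25}, their indices are
\begin{equation}\label{eq:index}
\mu(D)=e(D)+n_\x(D)+n_\y(D),\qquad
\mu_R(D)=\tfrac12\mu(D)-\tfrac14\bigl(\sigma(\x)-\sigma(\y)\bigr),
\end{equation}
where $e$ is the Euler measure.

The complex $\RSFC(\cH)$ of an admissible diagram is spanned by the real generators. Provided that every $L_u^R$ is surjective, its differential may be computed using $J$: the coefficient of $\y$ in $\partial\x$ is the sum of $\#\Mh_R(D)$ over the invariant domains from $\x$ to $\y$ with $\mu_R(D)=1$. Every balanced real sutured manifold has a real diagram, and the homology $\RSFH$ is independent of the choices \cite{GM25,BGX26}. If $\cH$ is obtained from a diagram for a closed real manifold $(Y,\tau,w)$ by deleting an invariant disk around $w$, this homology is $\HFR(Y,\tau,w)$ by definition.

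\subsection{Ordinary holomorphic strips}

By positivity of intersections, a nonconstant holomorphic strip has a positive domain, and no coordinate of it enters a boundary region. There are no disk or sphere bubbles. Indeed, the domain of a bubble would be locally constant on $\Sigma\setminus\al$ or on $\Sigma\setminus\be$ and zero near $\partial\Sigma$, hence zero. We use the following two classical results, neither of which involves $\tau$.

\begin{theorem}[{\cite[Section 3]{SW10}; see \cite[Section 7]{Juh08} for sutured diagrams}]\label{thm:SW}
Suppose that all interior regions are bigons or rectangles. The domains with $\mu(D)=1$ and $\Mh(D)\ne\emptyset$ are exactly the empty embedded bigons and rectangles. For each of them, $\Mh(D)$ is a single point.
\end{theorem}

Here \emph{empty} means that the polygon contains no point common to the two generators that it connects.

\begin{theorem}[{Compactness and gluing; \cite{Flo88}, \cite[Appendix A]{BC07}}]\label{thm:glue}
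Suppose that $L_u$ is surjective for every strip $u$. Then $\Mh(D)$ is a smooth manifold of dimension $\mu(D)-1$. The space $\Mb(D)$ of possibly broken strips with total domain $D$ is compact and metrizable. A broken strip consisting of $k$ strips of index one has an open neighborhood homeomorphic to $[0,1)^{k-1}$, in which the $i$th coordinate vanishes exactly where the $i$th break is left unglued.
\end{theorem}

The standing topological hypotheses of \cite{BC07} serve to exclude bubbling and to fix the energy and index. Here bubbling has been excluded above, and the energy and index are fixed by $D$. The gluing construction itself is local.

\section{Constructing Nice Real Diagrams}\label{sec:nice}

In this section, we prove Theorem~\ref{thm:nice} in two steps. The finger moves and the complexity in the second step are those of \cite{SW10}. The shear near $C$, and the idea of letting a finger escape through the mirror image of its starting region, come from \cite{BGX26}. The simplification is to keep each finger parallel to an existing curve. For this we first make both sides of every curve touch a boundary region, a condition that Plamenevskaya \cite{Pla07} used to avoid handleslides.

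\subsection{Preparing the diagram}

Call $\cH$ \emph{prepared} if
\begin{enumerate}
\item[(a)] every interior region is a disk;
\item[(b)] each side of each curve borders a boundary region somewhere;
\item[(c)] conditions (2) and (3) of Definition~\ref{def:nice} hold.
\end{enumerate}
A prepared diagram is admissible. The multiplicity of a periodic domain jumps by a constant across each curve. If the domain has no negative multiplicity, then (b) forces this constant to be both $\ge0$ and $\le0$, so the domain is zero.

A \emph{set of sinks} is a $\tau$-invariant set $\cS$ of regions with two properties. First, it contains every boundary region and no interior region meeting $C$. Second, each member of $\cS$ is joined to a boundary region by a chain of members of $\cS$ in which consecutive regions share an edge.

\begin{lemma}\label{lem:prepare}
After a real isotopy, $\cH$ is prepared, and the boundary regions together with the interior regions disjoint from $C$ form a set of sinks.
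\end{lemma}

\begin{proof}
A component of $\Sigma$ without $\alpha$-curves has no interior regions. In the other components, choose disjoint arcs from $\al$ to $\partial\Sigma$ that cut the complement of $\al$ into disks. (In each component of this complement, first connect all the boundary circles by such arcs. Then cut along nonseparating arcs, sliding one end of each onto $\al$ and the other onto $\partial\Sigma$.) At least one arc leaves each side of each $\alpha$-curve. We choose the set of endpoints on $\partial\Sigma$ to be disjoint from its image under $\tau$.

Push $\al$ along these arcs, stopping just short of $\partial\Sigma$, and move $\be$ symmetrically. The short arcs that remain miss $\be$ and $C$. They therefore lie in boundary regions, which gives (b). Together with $\al$ they still cut the surface into disks. Every interior region is a piece of one such disk cut along $\be$. Since no $\beta$-curve bounds a disk, (a) follows. Both conclusions persist under real isotopies supported away from the short arcs and their images. In particular, we may keep $\al$ transverse to $\be$ and $C$.

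Let $C_0$ be a component of $C$. Suppose that it misses $\al$. Then it lies in a boundary region: otherwise it would bound a disk, and this disk and its mirror image would form a closed component of $\Sigma$. Suppose instead that it meets $\al$. Choose coordinates $(s,t)\in C_0\times[-2,2]$ on a thin neighborhood, with $\tau(s,t)=(s,-t)$, so that $\al$ meets $C_0$ at consecutive integers $s=i$. If $C_0$ is a circle, we take $s$ modulo the number of these points. Shear $\al$ so that over $|t|\le1$ it consists of the segments $s=i+t$, choosing the direction of $t$ so that $\sigma=+1$. The interior regions meeting $C_0$ are now the diamonds $|s-i-\frac12|+|t|<\frac12$ between consecutive points. This gives (c).

Finally, every component $U$ of $\Sigma\setminus C$ meets $\partial\Sigma$, because $\overline U\cup\tau\overline U$ is a union of components of $\Sigma$. Deleting the closed diamonds only removes a row of triangles from a collar of $U$, which leaves it connected. So every other region is joined to $\partial\Sigma$ by a generic path avoiding the diamonds.
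\end{proof}

\subsection{Removing bad regions}

An interior region $B$ of a prepared diagram is a $2n$-gon. Its \emph{badness} is $b(B)=\max(n-2,0)$, and it is \emph{bad} if $b(B)>0$. An edge that has $B$ on both sides counts as two edges of $B$. If $B$ is not a rectangle, then it misses $C$. In that case $\tau B\neq B$, since an involution of a disk has a fixed point.

\begin{lemma}\label{lem:clear}
Let $\cH$ be prepared, and let $\cS$ be a set of sinks. Suppose that every bad region outside $\cS$ shares an edge with a sink. Then $\cH$ is real isotopic to a prepared diagram with a set of $|\cS|$ sinks that contains all its bad regions.
\end{lemma}

\begin{proof}
Let $B$ be a bad region outside $\cS$ of least badness. After exchanging $B$ and $\tau B$ if necessary, some $\beta$-edge $b_0$ of $B$ has a sink $B_*$ behind it. Label the edges of $B$ cyclically as $b_0,a_1,b_1,\dots,b_{n-1},a_n$, where $n\ge3$.

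\smallskip\noindent\textbf{Step 1: Choosing a path.}
Call a region a \emph{stop} if it is a sink, or if it is neither a rectangle nor $B$ nor $\tau B$. A \emph{ray from $b_i$} starts in $B$ beside $b_i$, follows the parallel push-off of that $\beta$-curve in one of the two directions, and ends just after it first enters a stop. By (b), this happens before the push-off closes up. We claim that some ray first leaves $B$ through an edge $a_j$ with $1<j<n$, and never runs along $b_0$ in $B$.

If $n\ge4$, consider the two rays from $b_2$, which leave through $a_2$ and $a_3$. They go in opposite directions around a circle that meets a stop and passes along $b_0$ at most once. One of them therefore avoids $b_0$.

If $n=3$, consider the rays from $b_1$ and $b_2$ that leave through $a_2$. They travel together through a possibly empty row of rectangles until they enter a stop, $B$, or $\tau B$.
\begin{itemize}
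\item If they enter a stop, either ray will do.
\item They cannot enter $B$. A row of rectangles cannot retrace itself to return through $a_2$. A return through $a_1$ or $a_3$ would close up the ray from $b_1$ or $b_2$, respectively.
\item If they enter $\tau B$, they do not do so through $\tau b_0$, which has a sink behind it. Any two $\alpha$-edges of a hexagon are joined by a $\beta$-edge. Hence one of the rays continues directly through $\tau b_0$ and ends in $\tau B_*$.
\end{itemize}
This proves the claim.

\smallskip\noindent\textbf{Step 2: The finger move.}
Replace the first segment of this ray by a chord of $B$ from the midpoint of $b_0$ to the point where the ray crosses $a_j$. We obtain an embedded arc $\delta$ that meets $\be$ only at its start and ends in a stop $T$. Push a finger of $\be$ along $\delta$, and a finger of $\al$ along $\tau\delta$.

The inside of each finger is divided into rectangles and a bigon at its tip, except for an initial piece that joins $B_*$ or $\tau B_*$. Outside the fingers, the regions change in the following ways and their mirror images.
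\begin{itemize}
\item A segment running beside an edge shaves a thin strip off a polygon. The strip consists of rectangles, and the polygon keeps its number of edges. This never happens in a stop.
\item The chord divides $B$ into a $2j$-gon and a $2(n-j+1)$-gon, of total badness $b(B)-1$. Both still border $B_*$, because nothing is shaved off along $b_0$.
\item The tip adds two corners to $T$ without dividing it. If $T$ is not a sink, then either it is a bigon and becomes a rectangle, or it is bad and its badness increases by one.
\end{itemize}
Thus the sinks change only by gaining corners, and no edge between two stops is touched. It follows that (a), (b) and the hypotheses on $\cS$ are preserved. So is (c). Indeed, $\delta$ meets $C$ only in rectangles that have $C$ as a diagonal, and these are cut into rectangles. There $\delta$ crosses $C$ beside a vertex and parallel to $\be$, so the new points have the same sign $\sigma=+1$ as that vertex.

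\smallskip\noindent\textbf{Step 3: Termination.}
List the badnesses of the bad regions outside $\cS$, one for each $\tau$-orbit, in decreasing order. The move lowers the sum of the list, unless $T$ is one of these regions. In that case the sum is unchanged and the list increases lexicographically, because $b(T)\ge b(B)$. There are finitely many lists with a given sum, so repeating the move eventually empties the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nice}]
Lemma~\ref{lem:prepare} gives a prepared diagram and a set of sinks $\cS$ containing all bad regions. If $\cS$ contains interior regions, choose one at maximal distance from the boundary regions, measured by chains in $\cS$, and remove it and its mirror image from $\cS$. What remains is a smaller set of sinks, to which Lemma~\ref{lem:clear} applies. Repeat until only the boundary regions are sinks. The diagram is then prepared and has no bad region, so it is admissible and nice.
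\end{proof}

\section{The Differential of a Nice Real Diagram}\label{sec:diff}

In this section, $\cH$ is an arbitrary admissible nice real diagram. We prove three lemmas and then combine them.

\subsection{Transversality}

Choose a $\tau$-invariant metric on $\Sigma$ as follows. Near $\al\cup\be$ it is flat, the curves are geodesics meeting at right angles, and every edge has length one. Each interior rectangle is a unit square, on which $\tau$ acts as a diagonal reflection if it is invariant. Each interior bigon is the quotient of a unit square by the half-turn, with the cone point rounded off convexly. Over the boundary regions the extension is arbitrary. The Gaussian curvature $K$ is then nonnegative outside the boundary regions. Let $\mathfrak j$ be the complex structure of this metric, and let $J=\Sym^m(\mathfrak j)$.

\begin{lemma}\label{lem:regular}
The operator $L_u$ is surjective for every $J$-holomorphic strip $u$. If $\iota u=u$, then so is $L_u^R$.
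\end{lemma}

\begin{proof}
Since $J$ is integrable, $L_u$ is the $\bar\partial$-operator of $u^*TM$. By integration by parts and elliptic regularity, an element of its cokernel is a holomorphic section $\eta$ of $u^*T^*M$ that tends to zero at both ends and, along the boundary, takes real values on $T\T_\alpha$ and $T\T_\beta$, respectively.

Let $\pi\colon\Sigma^m\to M$ be the projection. Define $h(z)=|\pi^*\eta(z)|^2$, using the product metric at any preimage of $u(z)$. This is a continuous function on the strip that tends to zero at both ends. The strip meets the diagonal at finitely many points, all interior. Away from them we can write locally $u=\pi(f_1,\dots,f_m)$ and $h=\sum|\eta_i|^2$, where $f_i$ is holomorphic and $\eta_i$ is a holomorphic section of $f_i^*T^*\Sigma$.

Write the metric as $\rho^2|dw|^2$ in a holomorphic coordinate $w$, and write $\eta_i=\phi\,dw$. Wherever $\phi\neq0$,
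\[
\Delta\log|\eta_i|=\Delta\bigl(\log|\phi|-\log\rho(f_i)\bigr)=K(f_i)\,\rho(f_i)^2\,|f_i'|^2\ge0,
\]
because $f_i$ avoids the boundary regions. Hence $|\eta_i|^2$ is subharmonic. At a boundary point of the strip, choose $w$ so that $\rho=1$ and the relevant curve is the real axis. Then $\phi$ is real along the boundary. By Schwarz reflection, the even extension of $|\phi|^2$ is again subharmonic.

Thus $h$ extends to a continuous function on the doubled strip $\R\times S^1$ that is subharmonic off a finite set, and therefore everywhere. By the maximum principle, $h=0$. Since $\pi$ is a local isomorphism off the diagonal, $\eta=0$. The statement about $L_u^R$ follows by averaging a preimage under $\iota$.
\end{proof}

We may therefore use $J$ to define $\RSFC(\cH)$, and Theorem~\ref{thm:glue} applies to it.

\subsection{Domains of real index one}

The inequality in the next proof is the one observed in \cite{BGX26}. We take \eqref{eq:index} as the definition of $\mu_R$ for all invariant domains between real generators. It is additive, and in a nice diagram $\sigma(\x)=c(\x)$.

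\begin{lemma}\label{lem:indecomposable}
Every positive invariant domain $D$ between real generators $\x$ and $\y$ has $\mu_R(D)\ge1$. Consequently, if $\mu_R(D)=1$ and $D=E+E'$, where $E$ and $E'$ are positive domains from $\x$ to a generator $\z$ and from $\z$ to $\y$, then $\tau E\neq E$.
\end{lemma}

\begin{proof}
We first check that $\mu_R(D)$ is an integer. Orient each $\alpha_i$, and orient $\beta_i$ as its image. Up to a universal sign, the intersection sign of $\T_\alpha$ and $\T_\beta$ at $\x$ is the sign of the permutation of $\x$ times the local signs of its points. A pair $\{p,\tau p\}\subset\x$ contributes a transposition and two equal local signs. The local sign at a point of $C$ is determined by $\sigma$, so it is the same at all such points, and $c(\x)\equiv m\pmod2$. The sign of $\x$ is therefore $(-1)^{(m-c(\x))/2}$, up to a factor independent of $\x$. Since $(-1)^{\mu(D)}$ is the product of the signs of $\x$ and $\y$, we obtain $\mu(D)\equiv\frac12(c(\x)-c(\y))\pmod 2$, as required.

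Let $\epsilon_p=\frac12$ if $p\in C$ and $p\notin\x\cap\y$, and let $\epsilon_p=0$ otherwise. Then
\begin{equation}\label{eq:positive}
2\mu_R(D)=e(D)+\sum_{p\in\x}\bigl(n_p(D)-\epsilon_p\bigr)+\sum_{p\in\y}\bigl(n_p(D)+\epsilon_p\bigr).
\end{equation}
At a point $p\in(\x\setminus\y)\cap C$, let $a,a'$ be the multiplicities of the quadrants meeting $C$, and let $b$ be the common multiplicity of the other two. Since $\sigma(p)=+1$ and $p$ is an initial corner, $2b=a+a'+1$. So $b\ge1$ and $n_p(D)=b-\frac14\ge\frac34$. As $e(D)\ge0$, every term of \eqref{eq:positive} is nonnegative, and each point of $\x\setminus\y$ or $\y\setminus\x$ contributes at least $\frac14$. Admissibility gives $\x\neq\y$, so the integer $\mu_R(D)$ is positive.

For the last statement, suppose that $\tau E=E$. The generator $\z$ is determined by $\x$ and $E$, so it is real. Then $\mu_R(D)=\mu_R(E)+\mu_R(E')\ge2$, a contradiction.
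\end{proof}

\subsection{Counting fixed points}

The following is a form of Tucker's lemma. The model to keep in mind is the cube $[-1,1]^n$ with the involution $-1$ and the faces $A_i$ on which the $i$th coordinate equals $1$.

\begin{lemma}\label{lem:tucker}
Let $X$ be a compact metrizable space with an involution $\iota$, and let $A_1,\dots,A_n$ be closed subsets with $A_i\cap\iota A_i=\emptyset$. Suppose that:
\begin{enumerate}
\item $X^\circ=X\setminus\bigcup_i(A_i\cup\iota A_i)$ is a smooth $n$-manifold on which $\iota$ is smooth, and $d\iota=-1$ at every fixed point;
\item each point of $V=\bigcap_iA_i$ has an open neighborhood with coordinates $(t_1,\dots,t_n)\in[0,1)^n$ in which $A_i=\{t_i=0\}$.
\end{enumerate}
Then $V$ and the fixed set $X^\iota$ are finite, and $\#X^\iota\equiv\#V\pmod2$.
\end{lemma}

\begin{proof}
If $n=0$, then $V=X$ is finite and the claim is clear. Let $n\ge1$. All fixed points lie in $X^\circ$. If $\varphi$ is a chart centered at one of them, then $\frac12(\varphi-\varphi\circ\iota)$ is a chart near it in which $\iota=-1$. So $X^\iota$ and $V$ are compact and discrete, hence finite.

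Choose an invariant metric $d$, with the convention $d(p,\emptyset)=1$, and set
\[
F_i(p)=\frac{d(p,\iota A_i)-d(p,A_i)}{d(p,\iota A_i)+d(p,A_i)}.
\]
This defines a map $F\colon X\to[-1,1]^n$ with $F\circ\iota=-F$ and $F_i^{-1}(1)=A_i$. These properties are preserved by convex combinations. Using invariant cutoff functions, we may therefore arrange that $F=(1-t_1,\dots,1-t_n)$ near each point of $V$, and that $F$ is the chart above near each fixed point. On $X^\circ\setminus X^\iota$, an odd map is a section of a vector bundle over the quotient manifold. After a small perturbation there, we may also assume that $F$ is smooth near $F^{-1}(0)$ and that $0$ is a regular value.

The restriction $F\colon X^\circ\to(-1,1)^n$ is proper, so it has a degree modulo $2$. The preimage of $0$ consists of the fixed points and some free orbits, so this degree is $\#X^\iota$. By compactness, a point of the open cube close to $(1,\dots,1)$ has one preimage near each point of $V$ and no others. Since $F$ is a local homeomorphism at these preimages, the degree is also $\#V$.
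\end{proof}

\subsection{The combinatorial formula}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Use the complex structure of Lemma~\ref{lem:regular}. By \eqref{eq:index}, an invariant domain $D$ from $\x$ to $\y$ has $\mu_R(D)=1$ exactly when $\mu(D)=k$. Every excursion of length $k$ sums to such a domain. It therefore suffices to fix $D$ and show that $\#\Mh_R(D)$ has the parity of the number of excursions with sum $D$. If $k\le0$ or $D$ is not positive, then $\Mh(D)$ is empty and both numbers vanish. So assume that $k\ge1$ and that $D$ is positive.

Let $X=\Mb(D)$, with $\iota$ acting on each piece of a broken strip, and let $n=k-1$. For $1\le i\le n$, let $A_i$ be the set of broken strips that have a break at which the total domain $E$ of the preceding pieces is heavy and has $\mu(E)=i$. We verify the hypotheses of Lemma~\ref{lem:tucker}.

The set $A_i$ is closed, because breaks persist in limits and there are finitely many domains $0\le E\le D$. Every piece of a broken strip has positive index, so at most one break has $\mu(E)=i$. Since $\iota$ replaces $E$ by $\tau E$, it follows that $A_i\cap\iota A_i=\emptyset$. By Lemma~\ref{lem:indecomposable}, one of $E$ and $\tau E$ is heavy at every break. Hence $X^\circ$ is exactly the smooth $n$-manifold $\Mh(D)$ of unbroken strips.

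The involution $\iota$ commutes with translation. If $\iota u$ is the translate of $u$ by $r$, then $u$ equals its own translate by $2r$, and so $r=0$. Thus $X^\iota=\Mh_R(D)$. At a fixed point, the $+1$-eigenspace of $d\iota$ is $\ker L_u^R/\langle\partial_su\rangle$. It has dimension $\mu_R(D)-1=0$, so $d\iota=-1$.

Finally, a point of $V$ consists of $k$ strips of index one, for which all proper partial sums of the domains are heavy. By Theorem~\ref{thm:SW}, these points correspond bijectively to the excursions with sum $D$. Theorem~\ref{thm:glue} supplies the required coordinates near them. Lemma~\ref{lem:tucker} now gives $\#\Mh_R(D)\equiv\#V\pmod 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with any real diagram for the manifold; in the closed case, delete an invariant disk around $w$. The finite procedure of Section~\ref{sec:nice} makes it nice and admissible. Any admissible nice diagram has finitely many generators and finitely many empty embedded bigons and rectangles, and these can be listed from the diagram. Theorem~\ref{thm:formula} gives the matrix of $\partial$ in terms of these lists, and the homology follows by linear algebra. Since we have computed $\RSFC(\cH)$ in its usual basis, the computation respects the splitting by real $\mathrm{Spin}^c$ structures and the relative gradings.
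\end{proof}

\begin{remark}
Only excursions of length at most four occur in Theorem~\ref{thm:formula}. Indeed, when $\mu_R(D)=1$, equation \eqref{eq:positive} gives $|\x\setminus\y|\le4$, and hence $c(\x)-c(\y)\le4$.
\end{remark}

\begin{example}
An invariant empty rectangle with its two terminal corners on $C$ is an excursion of length one. An invariant empty L-shaped hexagon has $k=2$. It can be cut into two rectangles in two ways, which $\tau$ exchanges, so exactly one of the two is an excursion. Domains that are annuli or tori, embedded or not, are counted by the same rule.
\end{example}

\end{document}
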